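\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\sC}{\mathsf C}
\newcommand{\cc}{\mathsf c}
\newcommand{\sS}{\mathsf S}
\newcommand{\sv}{\mathsf v}
\newcommand{\sw}{\mathsf w}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Two-term asymptotics of the critical time\\ in Wiener sausage percolation}
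\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the union of independent Wiener sausages of radius $r$ and duration $t$, started from a Poisson process of unit intensity in $\R^d$, $d\ge4$. Erhard and Poisat found the order of the critical time $t_c(r)$ as $r\to0$, and asked whether it has an asymptotic constant. We identify this constant and obtain the next term in every dimension $d\ge4$. The second coefficient is explicit and positive for $d=4,5,6$. For instance, when $d=4$,
\[
\pi^2t_c(r)^2=\log(1/r)+\big(\tfrac78+o(1)\big)\log\log(1/r).
\]
The proof determines, to leading order, how far the threshold lies from that of the associated branching process. It also yields the second term of the mean capacity of the four-dimensional Wiener sausage.
\end{abstract}

\section{Introduction}

\emph{Notation.} We write $|A|$ for the Lebesgue measure of $A\subseteq\R^d$, $\cB(x,r)$ for an open ball, and $\cB=\cB(0,1)$. The processes $B,\tilde B$ are independent standard Brownian motions, $p_s$ is their transition density, and $G=\int_0^\infty p_s\,ds$. We put $\cI(\nu)=\iint G(x-y)\nu(dx)\nu(dy)$ and $\cD(f)=\frac12\int|\nabla f|^2$. The capacity $\cp(A)$ is the reciprocal of the infimum of $\cI$ over probability measures on $A$. It is also the infimum of $\cD(f)$ over functions $f$ that equal $1$ on $A$ and vanish at infinity. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$.

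\subsection{Introduction to the model}

Let $d\ge4$. Start an independent Brownian motion from each point of a Poisson process of unit intensity in $\R^d$. Let $\mathcal O_{t,r}$ be the union of the open $r$-neighbourhoods of their traces up to time $t$. Erhard, Mart\'inez and Poisat \cite{EMP} showed that for small $r$ there is $t_c(r)\in(0,\infty)$ such that, almost surely, $\mathcal O_{t,r}$ has an unbounded component if $t>t_c(r)$ and has none if $t<t_c(r)$. Erhard and Poisat \cite{EP} then proved that $t_c(r)\asymp f(r)$ as $r\to0$, where $f(r)=\sqrt{\log(1/r)}$ for $d=4$ and $f(r)=r^{(4-d)/2}$ for $d\ge5$. Their first open question is whether $t_c(r)/f(r)$ converges.

\subsection{Main results}

Let $W_T=B[0,T]+\cB$ and $\fc(T)=\E\cp(W_T)$. For $d\ge5$, the limit $\gamma=\lim\fc(T)/T$ exists by subadditivity, and it is positive by \cite[Section 5]{EP}. Define
\[
t_*=\begin{cases}\pi^{-1}\sqrt{\log(1/r)},&d=4,\\ \gamma^{-1/2}(2r)^{(4-d)/2},&d\ge5,\end{cases}
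\qquad
\varphi(\xi)=\int_0^1\!\!\int_0^1e^{-|s-s'||\xi|^2/2}\,ds\,ds'.
\]

\begin{theorem}\label{thm:main}
For every $d\ge4$, $t_c(r)/t_*\to1$ as $r\to0$. More precisely,
\[
t_c(r)-t_*=(b_d+o(1))\times
\begin{cases}
t_*^{-1}\log t_*,&d=4,\\
t_*^{-3/2},&d=5,\\
t_*^{-2}\log t_*,&d=6,\\
r^2,&d\ge7,
\end{cases}
\]
where $b_d$ is a real constant, and
\[
b_4=\frac7{8\pi^2},\qquad
b_5=\frac1{4(2\pi)^5}\int_{\R^5}\Big(\frac{\varphi^2}{(1-\varphi)^2}-\frac{16}{|\xi|^4}\Big)d\xi>0,\qquad
b_6=\frac3{8\pi^3}.
\]
\end{theorem}

Let $\Lambda(t,r)$ be the norm of the integral operator, on $L^2$ of Wiener measure, with kernel $|B[0,t]-\tilde B[0,t]+\cB(0,2r)|$. It is the growth rate of the branching process in which the children of a sausage are a fresh Poisson sample of the sausages that meet it. With $N_*=t_*^{d/2}$, put
\begin{equation}\label{eq:Theta}
\Theta=\begin{cases}
\dfrac{9\log N_*}{8\pi^2N_*},&d=4,\\[2mm]
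\dfrac1{2(2\pi)^5N_*}\displaystyle\int_{\R^5}\Big(\frac{\varphi^2}{(1-\varphi)^2}-\varphi^2\Big)d\xi,&d=5,\\[3mm]
\dfrac{\log N_*}{2\pi^3N_*},&d=6,\\[2mm]
4a_dr^2/t_*,&d\ge7,
\end{cases}
\end{equation}
where $a_d\in(0,\infty)$ is the triangle constant of Proposition \ref{prop:est}(d).

\begin{theorem}\label{thm:shift}
For every $d\ge4$, $\Lambda(t_c(r),r)=1+(1+o(1))\Theta$ as $r\to0$.
\end{theorem}

\begin{theorem}\label{thm:cap}
For $d=4$, as $T\to\infty$,
\[
\fc(T)=\frac{2\pi^2T}{\log T}\Big(1+(1+o(1))\frac{\log\log T}{\log T}\Big).
\]
\end{theorem}

\subsection{Discussion}

\noindent\textbf{(1)} The closest earlier result is due to Bi, Cai, Li, R\'ath and Zhang \cite{BCLRZ}. They found the leading constant for finitary random interlacements on $\mathbb Z^d$, $d\ge4$, with general length distributions, by comparison with a branching process. The first sentence of Theorem \ref{thm:main} is the Brownian counterpart of their theorem for a fixed length. Their theorem gives no rate, and we know of no earlier rate or second term for either model.

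\medskip\noindent\textbf{(2)} The shift $\Theta$ comes from cycles of sausages: a cycle of length $k$ is counted with weight $(k-1)/2$. Van der Hofstad and Sakai \cite{HS} obtained a formula of this kind for spread-out bond percolation in $d>6$ by the lace expansion. See also \cite{DH} for random connection models in high dimension. For the spread-out model in $d=4,5,6$, Hong \cite{Hong} proved lower bounds of the conjectured order and left the upper bounds open. His constant for $d=4$, conjectured by Perkins and Zheng, corresponds to the $9/(8\pi^2)$ in \eqref{eq:Theta}. We prove matching bounds for sausages. We do not treat the lattice model.

\medskip\noindent\textbf{(3)} In $d=4$ the coefficient $\frac78$ is $\frac98-\frac12+\frac14$. The three terms come from cycles, from the correction in Theorem \ref{thm:cap}, and from the dependence of $\log(t/r^2)$ on $t$.

\medskip\noindent\textbf{(4)} Asselah, Schapira and Sousi \cite{ASS1} proved a law of large numbers for $\cp(W_T)$ in $d=4$. We do not use it. The arXiv version that we consulted prints the constant $4\pi^2$, whereas we find $2\pi^2$. Our value agrees with the lattice constant $\pi^2/8$ of \cite{ASS2}, since time and the Green function each change by a factor $4$.

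\medskip\noindent\textbf{(5)} Several tools are borrowed. Coarse-graining a branching approximation follows Penrose \cite{Pen} and \cite{BCLRZ}. Counting collisions between relatives goes back to \cite{BDS,DP}. The dyadic decomposition is Le Gall's \cite{LG}, the Fourier moment bound is in the style of \cite{Chen}, and the use of Hammersley's lemma follows \cite{ASS3}. The separation of good and bad times in $d=4$ is Lawler's \cite{Law}.

\subsection{Open questions}

For $d\ge7$ we prove that $b_d$ exists, but we do not determine its sign or exclude $b_d=0$. The second question of \cite{EP}, about a limiting random set, is not addressed here.

\subsection{Outline}

Section \ref{S2} introduces the intersection graph, lists the estimates on sausages that we need, and deduces Theorem \ref{thm:main} from Theorem \ref{thm:shift}. Sections \ref{S3} and \ref{S4} prove the two halves of Theorem \ref{thm:shift}. Section \ref{S5}, which does not depend on Sections \ref{S3} and \ref{S4}, proves the estimates and Theorem \ref{thm:cap}.

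\section{Preliminaries on the intersection graph}\label{S2}

\subsection{Rescaling and basic estimates}

Throughout, $t\in[t_*/2,2t_*]$ and $r\to0$. Put $N=t^{d/2}$ and $T=t/(4r^2)$. Let $\psi(T)$ be $\sqrt T$, $\log(1+T)$ or $1$, according as $d=5$, $d=6$ or $d\ge7$. Put
\[
\delta=N^{-1}\log N\quad(d=4),\qquad\delta=\psi(T)/T\quad(d\ge5).
\]
We have $N\asymp\log T$ for $d=4$ and $N\asymp T^{d/2-2}$ for $d\ge5$. Hence $\delta\asymp\Theta$ and $N^{-1}\lesssim\delta\lesssim N^{-c}$.

Divide time by $t$ and space by $\sqrt t$. Write a path as $\omega=(x,w)$, where the \emph{position} $x$ is its time average and the \emph{shape} $w$ is the path minus $x$. The paths form a Poisson process $\eta$ with intensity $\mu=N\,dx\,P(dw)$. Two sausages meet, written $(x,w)\sim(x',w')$, if and only if $x'-x$ belongs to
\[
\cA(w,w')=w[0,1]-w'[0,1]+\cB(0,T^{-1/2}).
\]
A bounded set meets finitely many sausages. So $\mathcal O_{t,r}$ percolates if and only if the graph $(\eta,\sim)$ has an infinite component.

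Let $\kappa(w,w')=N|\cA(w,w')|$. This kernel defines a self-adjoint operator $\kappa$ on $L^2(P)$, of norm $\Lambda$. Let $m$ and $\sigma^2$ be its mean and variance under $P\otimes P$, and put
\[
\bar\kappa(w)=\int\kappa(w,w')P(dw'),\qquad\zeta(w)=\|\kappa(w,\cdot)-m\|_{L^2(P)}.
\]
Then $m\le\Lambda\le(m^2+\sigma^2)^{1/2}$, because the last quantity is the Hilbert--Schmidt norm. For the same reason, all other eigenvalues have modulus at most $\sigma$.

Let $H$ be a finite connected graph. Its weight $\sw(H)$ is the measure of the assignments of paths to vertices in which neighbours receive adjacent paths. Here one vertex has position $0$ and shape of law $P$, and the others are integrated against $\mu$. By translation invariance it does not matter which vertex is singled out. Let $\sC_k$ be the weight of the cycle of length $k$.

\begin{proposition}\label{prop:est}
The following hold uniformly in $t$.

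\smallskip\noindent\emph{(a)} We have $m=(t/t_*)^2(1+e+o(\delta))$, where, for some constant $a_d'$,
\[
e=\begin{cases}
\log\log(1/r)/(4\log(1/r)),&d=4,\\[1mm]
\dfrac{\gamma T^{2-d/2}}{2(2\pi)^d}\displaystyle\int e^{-|\xi|^2/2T}\big(16|\xi|^{-4}-\varphi^2\big)d\xi,&d=5,6,\\[2mm]
a_d'/T,&d\ge7.
\end{cases}
\]

\noindent\emph{(b)} All moments of $\kappa$ are bounded, and $\E[\zeta^2;\zeta>\eps]=o(\delta)$ for each $\eps>0$. If $d\le6$, then $\sigma^2=o(\delta)$. If $d\ge7$, then $\sigma^2\lesssim\delta$ and $T\Var(\bar\kappa)/m^2$ converges.

\smallskip\noindent\emph{(c)} If $f$ is continuous with polynomial growth, then in $L^2(P\otimes P)$
\[
N\int_{\cA(w,w')}f(x)\,dx-m\int_0^1\!\!\int_0^1f(w_s-w'_u)\,ds\,du\to0.
\]

\noindent\emph{(d)} If $d=4$, then $\sC_3+\sC_4\lesssim1/N$. If $d\ge5$, $k\ge3$ is fixed and $t/t_*\to1$, then, for some $a_d\in(0,\infty)$,
\[
\sC_k=o(\delta)+\begin{cases}(2\pi)^{-d}N^{-1}\int e^{-|\xi|^2/2T}\varphi^k\,d\xi,&d=5,6,\\ \one_{\{k=3\}}\,a_d/T,&d\ge7.\end{cases}
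\]

\noindent\emph{(e)} If $d\ge5$ and $H$ is a fixed simple connected graph with minimal degree at least $2$ and one more edge than it has vertices, then $\sw(H)\lesssim\delta^2$.
\end{proposition}

The proof is in Section \ref{S5}. Note that each coordinate of $w_s-w'_u$, with $s,u$ uniform, has variance $\frac16+\frac16=\frac13$. Its conditional mean given $w,w'$ is zero.

\subsection{Regular paths}

From now until the end of Section \ref{S4} we assume $\Lambda=1+O(\delta)$. Then $m=1+O(\delta)$ and $t/t_*\to1$. Choose $\eps_r\to0$ so slowly that $\eps_r^{-2}\E[\zeta^2;\zeta>\eps_r]=o(\delta)$. Call a path \emph{regular} if its shape lies in
\[
\cW_0=\{w:\zeta(w)\le\eps_r,\ \sup|w|\le\log N\}.
\]
Then $\E[1+\zeta^2;\cW_0^c]=o(\delta)$. Let $\Lambda_0$ be the norm of $\kappa$ restricted to $\cW_0$. Let $h$ and $h_0$ be the nonnegative unit eigenfunctions for $\Lambda$ and $\Lambda_0$.

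For regular paths put $K(\omega,\omega')=\one\{\omega\sim\omega'\}$. Let $K^j$ be the powers of this kernel with respect to $\mu$ restricted to regular paths. Finally, let $\cc_k=\int_{\cW_0}K^k((0,w),(0,w))P(dw)$ be the weight of regular $k$-cycles.

\begin{lemma}\label{lem:reg}
Fix $C_0<\infty$ and let $j,k\le C_0/\delta$. Implied constants may depend on $C_0$.

\smallskip\noindent\emph{(i)} $\Lambda=m+\Var\bar\kappa+o(\delta)$ and $\Lambda_0=\Lambda-o(\delta)$. Uniformly on $\cW_0$, we have $h\to1$, $h_0\to1$ and $K^j1=(1+o(1))\Lambda_0^j$.

\smallskip\noindent\emph{(ii)} For $j\ge2$ and $k\ge3$,
\[
\sup K^j\lesssim j^{-d/2}N^{-1}+e^{-cj},\qquad\cc_k\lesssim k^{-d/2}N^{-1}+e^{-ck}(\sC_3+\sC_4).
\]

\noindent\emph{(iii)} If $d=4$, $k\to\infty$ and $k\delta\to0$, then $\cc_k=(1+o(1))\,9/(4\pi^2k^2N)$. If $d\ge5$, then $\frac{k-1}2\cc_k/\Theta$ converges for each $k\ge3$, and the limits sum to $1$. In all cases,
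\begin{equation}\label{eq:sumc}
\sum_{k=3}^{n}\frac{k-1}2\,\cc_k=(1+o(1))\Theta\qquad\text{if }n\asymp1/\delta.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\kappa^\perp$ be the compression of $\kappa$ to functions of mean zero. Its norm is at most $\sigma$. Projecting $\kappa h=\Lambda h$ on the constants and on their complement gives
\[
\Lambda-m=\langle\bar\kappa-m,(\Lambda-\kappa^\perp)^{-1}(\bar\kappa-m)\rangle=\Var\bar\kappa+o(\sigma^2).
\]
Next, $\Lambda\le m\langle1,h\rangle^2+\sigma$ and $|\Lambda h(w)-m\langle1,h\rangle|\le\zeta(w)$. So $h\lesssim1+\zeta$, and $h\to1$ on $\cW_0$. Testing with $h\one_{\cW_0}$ gives $\Lambda_0\ge\Lambda-2\Lambda\int_{\cW_0^c}h^2\,dP=\Lambda-o(\delta)$. The same two inequalities now show that $h_0\to1$. The last claim follows from $K^jh_0=\Lambda_0^jh_0$.

(ii) On $\cW_0\times\cW_0$ define the Hermitian kernel $\hat K_\xi(w,w')=N\int_{\cA(w,w')}e^{i\xi\cdot x}dx$. Fourier inversion gives
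\begin{equation}\label{eq:fourier}
K^j((0,w),(x,w'))=\frac1{(2\pi)^dN}\int e^{-i\xi\cdot x}\hat K_\xi^j(w,w')\,d\xi,\qquad
\cc_k=\frac1{(2\pi)^dN}\int\tr\hat K_\xi^k\,d\xi.
\end{equation}
We have $\|\hat K_\xi\|_{HS}^2\le\int\cos(\xi\cdot y)F(dy)$, where $F=N^2\,\E\iint_{\cA\times\cA}\delta_{x-x'}\,dx\,dx'$. The measure $F$ is rotation invariant, has mass $m^2+\sigma^2$, and has bounded moments. By Proposition \ref{prop:est}(c) it converges to a probability measure with covariance $\frac23\mathrm{Id}$. Therefore
\begin{equation}\label{eq:HS}
\|\hat K_\xi\|_{HS}^2\le1+C\delta-c\min(|\xi|^2,1).
\end{equation}
Now use $|\hat K^j_\xi(w,w')|\le\|\hat K_\xi(w,\cdot)\|_2\|\hat K_\xi\|^{j-2}\|\hat K_\xi(w',\cdot)\|_2$. For $|\xi|\le1$, the outer factors are bounded because $w,w'\in\cW_0$. For $|\xi|>1$, Plancherel's identity gives $\int\|\hat K_\xi(w,\cdot)\|_2^2\,d\xi\lesssim N$. This proves the first bound. For the second, with $k\ge4$, use $|\tr\hat K_\xi^k|\le\|\hat K_\xi\|_{HS}^k$ for $|\xi|\le1$ and $|\tr\hat K^k_\xi|\le\|\hat K_\xi\|^{k-4}\tr\hat K_\xi^4$ for $|\xi|>1$. The case $k=3$ is trivial.

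(iii) Let $d=4$ and $\eps>0$. For small $r$, and $|\xi|$ below a small constant, a Taylor expansion gives $\|\hat K_\xi\|_{HS}^2\le1+C\delta-(\frac13-\eps)|\xi|^2$. Using $\cos y\ge1-y^2/2$ and Proposition \ref{prop:est}(c), we also get $\langle h_0,\hat K_\xi h_0\rangle\ge\Lambda_0-(\frac16+\eps)|\xi|^2$. So the top eigenvalue lies between $1-C\delta-(\frac16+\eps)|\xi|^2$ and $1+C\delta-(\frac16-\eps)|\xi|^2$. The squares of the others sum to at most $\frac14$. The remaining frequencies contribute $O(e^{-ck}/N)$ to \eqref{eq:fourier}, as in (ii). The claim follows from $(2\pi)^{-4}\int e^{-k|\xi|^2/6}d\xi=9/(4\pi^2k^2)$.

Let $d\ge5$, and let $H$ consist of two $k$-cycles sharing one vertex. By Cauchy--Schwarz and Proposition \ref{prop:est}(e),
\[
0\le\sC_k-\cc_k\le k\,P(\cW_0^c)^{1/2}\sw(H)^{1/2}=o(\delta).
\]
Now apply Proposition \ref{prop:est}(d). For $d=5$ use $\sum_{k\ge2}(k-1)\varphi^k=\varphi^2/(1-\varphi)^2$. For $d=6$ use $\varphi\sim4|\xi|^{-2}$ at infinity, and that the unit sphere has area $\pi^3$. In all dimensions, (ii) bounds the terms of \eqref{eq:sumc} not covered by these asymptotics, and their contribution is negligible.
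\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:shift}}

In the original variables the kernel is nondecreasing and continuous in $t$, and hence so is $\Lambda$. By Proposition \ref{prop:est}, for each $\theta>0$ and small $r$ there is $t\in[t_*/2,2t_*]$ with $\Lambda=1+\theta\Theta$. Propositions \ref{prop:low} and \ref{prop:up} below show that this $t$ is at most $t_c$ if $\theta<1$, and at least $t_c$ if $\theta>1$. This proves Theorem \ref{thm:shift}.

Proposition \ref{prop:est}(a) and Lemma \ref{lem:reg}(i) then give
\[
(t_c/t_*)^2=1+\Theta-e-\Var\bar\kappa+o(\delta).
\]
For $d\ge7$, each of the three corrections is a constant times $1/T$, up to $o(1/T)$, and $t/T=4r^2$. For $d\le6$ the variance is negligible. If $d=4$, then $\Theta\sim\frac98\log\log(1/r)/\log(1/r)$, which gives $b_4$.

With $u=|\xi|^2/2$ we have $\varphi=2(u-1+e^{-u})/u^2$, so $16|\xi|^{-4}-\varphi^2\sim64|\xi|^{-6}$ at infinity. If $d=6$, this gives $e\sim\log N_*/(4\pi^3N_*)$, and hence $b_6$. If $d=5$, dominated convergence gives $b_5$. Its integrand is positive, because $\varphi/(1-\varphi)>2/u$ is equivalent to $\tanh(u/2)<u/2$. \qed

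\section{Proof of the lower bound}\label{S3}

\begin{proposition}\label{prop:low}
Fix $\theta\in(0,1)$. If $\Lambda=1+\theta\Theta$ and $r$ is small, there is no percolation.
\end{proposition}

Let $\mathrm{dist}(\omega,\omega')$ be the graph distance in $\eta\cup\{\omega,\omega'\}$. Let $\sS_n$ be the operator on $L^2(P)$ with the symmetric kernel
\[
\sS_n(w,w')=N\int\mathbb P\big(\mathrm{dist}((0,w),(x,w'))=n\big)\,dx.
\]
This kernel is at most that of $\kappa^n$.

\begin{lemma}\label{lem:crit}
If $\|\sS_n\|<1$ for some $n\ge1$, there is no percolation.
\end{lemma}

\begin{proof}
Let $g_j(w)$ be the mean number of vertices within distance $j$ of an added path $(0,w)$. Then $g_j\le\sum_{i\le j}\kappa^i1\in L^2(P)$. Inspect the neighbourhoods of all vertices at distance less than $n$. This reveals the vertices at distance $n$. In the uninspected region, $\eta$ is conditionally still Poisson, and ball sizes increase with the configuration. Hence $g_j\le g_{n-1}+\sS_ng_j$. So $\|g_j\|_2$ is bounded in $j$, and the cluster of the added path is finite almost surely. Mecke's formula completes the proof.
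\end{proof}

\begin{lemma}\label{lem:loss}
For each small $\eps>0$ there is $n=n(r)\ge1/\eps$ such that $n\delta\to0$ and, for small $r$,
\[
\langle h,\sS_nh\rangle\le\Lambda^n-(1-\eps)n\Theta.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:low}]
The middle $n$ steps of a geodesic of length $n+6$ form a geodesic, and they still do so when the six outer vertices are removed. By Mecke's formula, $\sS_{n+6}\le\kappa^3\sS_n\kappa^3$ as kernels. The operator $\kappa^3$ is within $\sigma^3=o(\delta)$ of $\Lambda^3h\otimes h$. Thus
\[
\|\sS_{n+6}\|\le\Lambda^6\langle h,\sS_nh\rangle+o(\delta)\le1+\big((1+6\eps)\theta-1+\eps+o(1)\big)n\Theta.
\]
This is less than $1$ for small $\eps$, so Lemma \ref{lem:crit} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loss}]
Consider chains $\pi=(\omega_0,\dots,\omega_n)$ with $\omega_0=(0,w_0)$, under the measure
\[
\mathsf M(d\pi)=h(w_0)h(w_n)P(dw_0)\prod_{i=1}^n\one\{\omega_{i-1}\sim\omega_i\}\mu(d\omega_i).
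\]
Its total mass is $\Lambda^n$. In the graph on $\eta\cup\pi$, let $\mathcal L(\pi)=1$ if $\pi$ is not a geodesic. Otherwise let $\mathcal L(\pi)=1-1/\nu$, where $\nu$ is the number of geodesics with the same endpoints. Write $\one\{\mathrm{dist}=n\}$ as the sum of $1/\nu$ over geodesics of length $n$. Mecke's formula then gives
\[
\Lambda^n-\langle h,\sS_nh\rangle=\int\mathbb E[\mathcal L(\pi)]\,\mathsf M(d\pi).
\]
We bound this from below, keeping only chains of regular paths.

Let $k_0\ge3$ be chosen below. A \emph{bypass} is a self-avoiding chain of $b$ edges from some $\omega_i$ to some $\omega_j$ with these properties: its interior vertices are regular points of $\eta$; $j-i\ge\max(b,2)$; and the length $k=b+j-i$ of the cycle it closes lies in $[k_0,n]$. Give it value $1$ if $b<j-i$ and value $\frac12$ if $b=j-i$. Then $\mathcal L(\pi)$ is at least the value of any bypass. So it is at least the total value of all bypasses, minus the number of bypasses that are not unique.

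For given $k$, the values of the possible $b$ sum to $(k-1)/2$, and each $b$ allows at least $n-k$ choices of $i$. Since $n\delta\to0$, Lemma \ref{lem:reg}(i) shows that the total value integrates to at least
\begin{equation}\label{eq:mainloss}
(1-o(1))\sum_{k=k_0}^n(n-k)\frac{k-1}2\,\cc_k.
\end{equation}

Let $\Gamma$ be the graph formed by $\pi$ and one bypass. A second bypass must use an edge outside $\Gamma$. It therefore contains an \emph{ear}: a chain of at most $n$ edges, not itself an edge of $\Gamma$, which joins two distinct vertices of $\Gamma$ and has its interior outside $\Gamma$. By Mecke's formula, the subtracted term is at most a constant times the sum of the weights of the graphs ``$\Gamma$ plus one ear'', with all vertices regular. By Lemma \ref{lem:reg}(i), pendant branches of these graphs integrate to $O(1)$. It remains to choose $k_0$ and $n$.

\smallskip\noindent\textbf{Case $d\ge5$.} Take $k_0=3$ and $n$ a large constant. By Lemma \ref{lem:reg}(iii), \eqref{eq:mainloss} is at least $(1-\eps/2)n\Theta$. There are finitely many graphs with an ear, and each has weight $O(\delta^2)$ by Proposition \ref{prop:est}(e).

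\smallskip\noindent\textbf{Case $d=4$.} Take $k_0=\lceil\log^2N\rceil$ and $n=\lfloor N^{1-\eps/2}\rfloor$. By Lemma \ref{lem:reg}(iii), \eqref{eq:mainloss} equals $(1-\eps/2+o(1))n\Theta$.

Fix $\Gamma$, with cycle length $k$, and an ear. At most four vertices of that cycle are endpoints of the bypass or of the ear. So the cycle contains an arc of length at least $k/4$ with none of them in its interior. Integrating out this arc gives a factor $O(k^{-2}/N)$, by Lemma \ref{lem:reg}(ii). The remaining graph is connected and has a single cycle, of some length $k'\in[3,3n]$. Its weight is $O(\cc_{k'})$.

This last cycle consists of the ear and a self-avoiding chain in $\Gamma$ of length less than $k'$. There are $O(nk')$ such chains, and each determines the endpoints and the length of the ear. There are also $O(nk)$ choices of $\Gamma$ for each $k$. The subtracted term is thus
\[
\lesssim\sum_{k\le n}nk\cdot\frac1{k^2N}\sum_{k'\le3n}nk'\cc_{k'}\lesssim(n\delta)^2=o(n\Theta).\qedhere
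\]
\end{proof}

\section{Proof of the upper bound}\label{S4}

\begin{proposition}\label{prop:up}
Fix $\theta>1$. If $\Lambda=1+\theta\Theta$ and $r$ is small, there is percolation.
\end{proposition}

In this section we discard all paths that are not regular. Adjacent paths then have positions within $3\log N$ of each other.

\subsection{Coarse-graining procedure}

Fix a small $\eps>0$. Large constants $M$, $q\in\mathbb N$ and $M'$ will be chosen in this order. Put
\[
n_1=\lfloor M/(q\Theta)\rfloor,\qquad n=qn_1,\qquad L=\sqrt n,\qquad J=\lceil M'n\rceil.
\]
Note that $L/\log N\to\infty$ and $\Lambda_0^n\to e^{\theta M}$. For $z\in\mathbb Z^2\times\{0\}^{d-2}$, let $Q_z=4Lz+[-L,L]^d$. The \emph{tube} of a lattice edge $zz'$ is the convex hull of the two open cubes of side $3L$ centred at $4Lz$ and $4Lz'$. Edges with no common endpoint have tubes at distance at least $L$. A path is said to lie in a set if its position does.

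Consider the branching process in which a particle $\omega$ has a Poisson family of children with intensity $K(\omega,\cdot)\mu$. Give the particles independent uniform labels. Order them by generation, and within a generation by label.

Let $S$ be a set of $J$ paths, called seeds, and let $D$ be a finite set of paths. Run the process from $S$ for $n$ generations. A \emph{line} is a sequence of successive descendants $\omega_0\in S,\omega_1,\dots,\omega_n$. It has a \emph{collision} at time $j\ge1$ if $\omega_j$ is adjacent to an element of $D$, or to a particle that precedes $\omega_{j-1}$ in the order.

Suppose that particle belongs to the family of $\omega_0$. Let $\omega_i$ be its last ancestor on the line, which may be the particle itself. The collision is \emph{local} if
\[
bn_1+2\le i<j\le(b+1)n_1\quad\text{for some integer }b.
\]
All other collisions are \emph{remote}. The pair $(S,D)$ is \emph{admissible} if the expected number of lines with a remote collision is at most $\eps J$. The next two lemmas are proved in Section \ref{S42}.

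\begin{lemma}\label{lem:grow}
The constants $M,q,M'$ can be chosen so that the following holds for small $r$. Let $zz'$ be an edge and let the seeds lie in $Q_z$. With probability at least $1-\eps$, at least $2J$ lines stay in the tube of $zz'$, end in $Q_{z'}$, and have no local collision.
\end{lemma}

\begin{lemma}\label{lem:renew}
Let $D'$ be the set of particles in generations $0,\dots,n-1$. With probability $1-o(1)$, uniformly in $S$, the pair $(S',D')$ is admissible for every set $S'$ of $J$ particles of generation $n$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:up}]
The two lemmas and translation invariance show that an admissible pair $(S,\emptyset)$ with $S$ in $Q_0$ exists. Add these $J$ paths to $\eta$. Declare the site $0$ \emph{claimed} and give it this pair.

Each site that receives a pair runs one \emph{stage}, in the order of receipt. The stage at $z$ claims all unclaimed neighbours $z'$ of $z$, uses the tubes of the corresponding edges, and runs the branching process from the seeds of $z$. It \emph{succeeds} if the event of Lemma \ref{lem:renew} occurs and, for each such $z'$, at least $J$ lines stay in the tube of $zz'$, end in $Q_{z'}$, and have no collision. In that case $z'$ receives the pair formed by $J$ of these endpoints and by $D'$. By the lemmas and Markov's inequality, a stage fails with conditional probability at most $6\eps$.

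We realise the stages from $\eta$ as follows. Particles reproduce in their order. A particle is \emph{opened} if it and its ancestors in the stage all lie in the tubes used by the stage. The children of an opened particle are the points of $\eta$ in the not yet inspected part of its neighbourhood, together with an independent Poisson sample in the inspected part. All other particles receive independent children. Conditionally on the past, this gives the branching process with the correct law.

The only earlier edge that shares an endpoint with $zz'$ is the one through which $z$ was claimed. So among earlier stages, only that one can have opened a particle adjacent to a path in the tube of $zz'$. Its opened particles belong to the set $D$ held by $z$. Hence a line in this tube with no collision consists, after its seed, of points of $\eta$ that had not been seen before.

The sites whose stage fails can be coupled inside an independent site percolation of density $6\eps$. For small $\eps$, with positive probability, there is an infinite self-avoiding lattice path from $0$ that stays at distance more than $1$ from this set \cite{LSS}. Each site on that path is claimed by a successful stage, and so runs a stage itself. Then infinitely many points of $\eta$ are connected to the $J$ added paths. The added paths have finite degrees, so $\eta$ itself has an infinite component with positive probability.
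\end{proof}

\subsection{Proof of Lemmas \ref{lem:grow} and \ref{lem:renew}}\label{S42}

Let $\Q_\omega$ be the law of the Markov chain $\omega_j=(X_j,w_j)$ started at $\omega$, with transition kernel
\[
\Lambda_0^{-1}K(\omega,\omega')\frac{h_0(w')}{h_0(w)}\mu(d\omega').
\]
Attach to each $\omega_j$ an independent copy of the branching process. By Mecke's formula and Lemma \ref{lem:reg}(i), the expected number of lines from $\omega$ with a given property is $(1+o(1))\Lambda_0^n$ times its $\Q_\omega$-probability.

The shapes form a reversible chain with stationary law $h_0^2P$. Let $\Pi$ be its transition operator. Its transition density is within $o(1)$ of the constant $1$ in $L^2(P)$, uniformly in the starting shape. So $\Pi$ contracts total variation by a factor $o(1)$. Also, by Cauchy--Schwarz, the density after two or more steps is at most $1+o(1)$.

\smallskip\noindent\textbf{Invariance principle.} Let $f(w)$ be the mean of $X_1-X_0$ given $w_0=w$. By Proposition \ref{prop:est}(c), $f\to0$ in $L^2(P)$. Its stationary mean is zero by reversibility, and $|f|\le3\log N$. Thus $g=\sum_{j\ge0}\Pi^jf$ equals $f+o(1)$ uniformly, and $X_j+g(w_j)$ is a martingale with increments $O(\log N)=o(L)$.

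The conditional covariance of an increment is a function of the current shape and is $O(\log^2N)$. Its stationary mean tends to $\frac13\mathrm{Id}$, again by Proposition \ref{prop:est}(c). Its time averages concentrate because of the contraction. By the martingale central limit theorem, $(X_{\lfloor ns\rfloor}-X_0)/L$ converges to Brownian motion with covariance $\frac13\mathrm{Id}$, uniformly in the starting shape.

\smallskip\noindent\textbf{Collisions within a family.} Consider particles $l$ generations below $\omega_i$, off the line, where $0\le l<j-i$. For $l=0$ this means $\omega_i$ itself. Given $\omega_i$, the expected number of them adjacent to $\omega_j$ is at most
\begin{equation}\label{eq:coll}
(1+o(1))K^k(\omega_i,\omega_i),\qquad k=j-i+l+1.
\end{equation}
If we condition only on the chain up to time $i-2$, the bound becomes $(1+o(1))\cc_k$. When $l=j-i-1$, such a particle precedes $\omega_{j-1}$ with probability $\frac12$. For given $j$ and $k$, the possible pairs $(i,l)$ therefore have total weight at most $(k-1)/2$. By \eqref{eq:sumc}, given the past at time $bn_1$,
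\begin{equation}\label{eq:block}
\Q\big(\text{local collision in }(bn_1,(b+1)n_1]\big)\le(1+o(1))n_1\Theta=\frac{M+o(1)}q.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:grow}]
Divide space by $L$. Take a continuous function with values in $[0,1]$, supported in $Q_{z'}$ and positive at its centre. Let $F(s,x)$ be its expectation at time $1$ for the limiting Brownian motion started from $x$ at time $s$ and killed on leaving the tube. Extended by zero, $F$ is uniformly continuous. Also $F(0,\cdot)\ge p_0>0$ on $Q_z$, where $p_0$ depends only on $d$.

Let $Y_b$ be $F(b/q,X_{bn_1}/L)$ times the indicator that, up to time $bn_1$, the line has stayed in the tube and has had no local collision. If we ignored collisions in the next block, the invariance principle would make the conditional mean of $Y_{b+1}$ equal to $Y_b+o(1)$.

For large $q$ and small $r$, the displacement over a block exceeds $q^{-1/3}L$ with probability at most $q^{-2}$. Otherwise the value of $F$ changes by at most some $\eps_q$, which tends to $0$ as $q\to\infty$. By \eqref{eq:block},
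\[
\Q[Y_{b+1}]\ge(1-M/q)\Q[Y_b]-\eps_qM/q-q^{-2}-o(1).
\]
Hence $\Q[Y_q]\ge\frac12p_0e^{-M}$ if $q$ is large in terms of $M$.

Let $Z_\omega$ count the lines from the seed $\omega$ that have the three properties in the lemma. Then $\E Z_\omega\ge\frac13p_0e^{(\theta-1)M}\ge4$ for large $M$. Counting pairs of lines by their last common particle gives $\E Z_\omega^2\le C(M)n$. The $Z_\omega$ are independent, because local collisions involve a single family. By Chebyshev's inequality, $\sum_\omega Z_\omega<2J$ has probability at most $C(M)/M'$. Choose $M'$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:renew}]
Let all particles of generation $n$ continue for $n$ more generations, and extend the blocks of length $n_1$ to $[0,2n]$. Let $Y$ count the lines of length $2n$ such that, for some $j>n$, $\omega_j$ is adjacent to a particle of generation less than $j$, other than $\omega_{j-1}$, which either belongs to the family of another seed or gives a non-local pair $(i,j)$.

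For every $S'$, the process run from $S'$ is part of this continuation, and each of its lines with a remote collision is counted by $Y$. By Markov's inequality, applied to the conditional mean of $Y$ given the first $n$ generations, it suffices to show that $\E Y=o(J)$. Since $\Lambda_0^{2n}$ is bounded, it suffices to show that the corresponding $\Q$-probability tends to zero.

First consider the same family, with $i\ge2$. For each $k$ there are $O(qk^2)$ non-local triples $(i,j,l)$ in \eqref{eq:coll}, because $i$ must lie within $k+2$ of a block boundary. By Lemma \ref{lem:reg}(ii), they contribute
\[
\lesssim\sum_{k\le4n}k^2\cc_k\lesssim\delta+N^{-1}\sum_{k\le4n}k^{2-d/2}.
\]
Next consider $i\le1$, or the family of another seed. There are $O(Jn^2)$ choices of seed and generations. Each contributes $O(\sup K^k)$ for some $k\in[n,4n]$, so the total is $O(n^{3-d/2}/N)$. Both bounds tend to zero, since $n\lesssim N/\log N$ for $d=4$ and $n\lesssim N$ for $d\ge5$.
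\end{proof}

\section{Volume and capacity estimates}\label{S5}

We now scale space so that paths are adjacent when their distance is less than $1$. They have duration $T$ and intensity $\lambda=(2r)^d=NT^{-d/2}$. For $d\ge5$ we have $\lambda\gamma T^2=(t/t_*)^2$.

\subsection{Blocks and diagrams}

For time intervals $I,J$ let $\cA(I,J)=B(I)-\tilde B(J)+\cB$. Put
\begin{gather*}
V_T=|\cA([0,T],[0,T])|,\qquad\sv(s,u)=\E|\cA([0,s],[0,u])|,\qquad\sv(T)=\E V_T,\\
\chi(s,u)=|\cA([0,s],[0,u])\cap\cA([s,2s],[0,u])|.
\end{gather*}
Then $\kappa$ has the law of $\lambda V_T$, and $\E\chi(s,u)=2\sv(s,u)-\sv(2s,u)$. Cutting into unit intervals gives $\|V_T\|_p\lesssim T^2$ for every $p$.

Spitzer \cite{Spi} proved that $u^{-1}\E|A-\tilde B[0,u]|\to\cp(A)$ for compact $A$. By subadditivity the limit is an infimum. Hence $\sv(s,u)/u\to\fc(s)$ and $\sv(s,u)\ge u\fc(s)$. For $d\ge5$, subadditivity in both variables gives $\sv(T)/T^2\to\gamma$.

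Split $[0,T]^2$ into $q^2$ equal squares $I\times J$. If $Y_{IJ}$ is a fixed functional of the increments of $B$ on $I$ and of $\tilde B$ on $J$, then
\begin{equation}\label{eq:ustat}
\Var\sum Y_{IJ}\le2q^3\,\E Y_{IJ}^2,
\end{equation}
because terms in different rows and columns are independent.

Let $\Delta_s$ be the sum of the volumes $|\cA(I,J)|$ over the four quarters of $[0,2s]^2$, minus $V_{2s}$. It is the sum of one copy of $\chi(s,2s)$ and two copies of $\chi(s,s)$. Iterating this splitting and using \eqref{eq:ustat}, we get
\begin{equation}\label{eq:dyadic}
(\Var V_T)^{1/2}\lesssim T^{3/2}\Big(1+\sum_{s}s^{-3/2}\|\Delta_s\|_2\Big),
\end{equation}
where $s$ runs over the numbers $2^{-j}T\ge1$ with $j\ge1$.

We bound weights by cutting paths into intervals of a common length $\tau$, the \emph{mesh}. Meshes are rounded so that they divide the durations and any coarser mesh in use. A mesh in $[1,2]$ is called a unit mesh.

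Let $H$ be a connected multigraph with a Brownian path at each vertex. A \emph{marking} attaches to each end of each edge one interval of the path at that vertex. The weight of a marking is the expected Lebesgue measure of the starting points, one being fixed, for which the two marked pieces of every edge are within distance $1$. If $H$ has $p$ vertices, the union bound shows that $\sw(H)$ is at most $\lambda^{p-1}$ times the total weight of its markings.

On each path, consecutive marks are separated by a \emph{gap}. Its length is zero if the intervals touch or coincide. Let $H'$ be the graph whose vertices are the marks and whose edges are the gaps and the edges of $H$.

\begin{lemma}\label{lem:diag}
\emph{(i)} Let $H$ be a cycle of length $k\ge2$, and let $g$ be the total length of the gaps. The weight of the marking is at most $\|V_\tau\|_{k-1}^{k-1}$. If $g>0$, it equals
\begin{equation}\label{eq:loop}
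\E\int_{A_1\times\dots\times A_k}p_g(x_1+\dots+x_k+y)\,dx_1\cdots dx_k\le(2\pi g)^{-d/2}\|V_\tau\|_k^k.
\end{equation}
Here each $A_i$ has the law of $\cA([0,\tau],[0,\tau])$, and $y$ is a signed sum of at most $k$ increments over marked intervals.

\smallskip\noindent\emph{(ii)} Let $H$ have one more edge than it has vertices, and take a unit mesh. If deleting two gaps of lengths $g,g'$ leaves $H'$ connected, then the weight is $\lesssim(1+g)^{-d/2}(1+g')^{-d/2}$.
\end{lemma}

\begin{proof}
Condition on the increments inside the marked intervals. The increments over the gaps remain independent Gaussian vectors.

(i) Each edge requires the difference between the initial points of its two pieces to lie in a known set $A_i$. Going round the cycle, these differences sum to a known vector plus a Gaussian vector of covariance $g\,\mathrm{Id}$. This gives the identity. The inequalities follow from H\"older's inequality, after dropping one edge in the case of the first bound.

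(ii) Let $R$ be the largest diameter of a marked piece. For each mark, integrate an extra variable $z$ over the unit ball around the initial point of its piece. This multiplies the weight by a constant. An edge of $H$ forces $|z-z'|\le2R+3$. A gap of length $g$ forces $z-z'$ to lie within $R+2$ of its Gaussian increment.

So the weight is bounded by a constant times an integral over the $z$'s, one being fixed, of a product over the edges of $H'$ of functions of $z-z'$. Each function has integral $\lesssim(1+R)^d$. For a gap, it also has supremum $\lesssim(1+R)^d(1+g)^{-d/2}$. Use the supremum for the two chosen gaps and integrate the remaining tree. Finally, $R$ has bounded moments.
\end{proof}

\subsection{Moment estimates in $d\ge5$}

\begin{lemma}\label{lem:chi}
For $d\ge5$ and $s,u\ge1$, we have $\|\chi(s,u)\|_2\lesssim u\,\psi(\max(s,u))$.
\end{lemma}

\begin{proof}
Consider $B$ run backward from time $s$, $B$ run forward from time $s$, and $\tilde B$. Observe each at its successive exit times from unit balls. This gives independent random walks $X,Y,Z$ with steps uniform on the sphere. They are independent of the exit times.

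Let $M'-1$ be the number of steps made by $Z$, and $M-1$ the largest of the three numbers of steps. Then $\|M'\|_p\lesssim u$ and $\|M\|_p\lesssim\max(s,u)$. Condition on $M$ and $M'$. We have
\[
\chi(s,u)\lesssim\sum_{l,l'<M'}\sum_{i,j<M}\one\{|X_i-Y_j+Z_{l'}-Z_l|\le6\}.
\]
Choose $f\ge0$, with $f\ge1$ on the closed ball of radius $6$, such that $\hat f$ is bounded and supported in $\cB$. For fixed $l$, the sums over $l'\ge l$ and over $l'\le l$ are each dominated in law by $\mathcal N=\sum_{i,j,l<M}f(X_i+Y_j+Z_l)$.

Put $\Phi(\xi)=\min(M,|\xi|^{-2})$. For $\xi,\xi'\in\cB$, splitting according to the order of $i$ and $i'$ gives
\[
\Big|\sum_{i,i'<M}\E e^{\mathrm i\xi\cdot X_i+\mathrm i\xi'\cdot X_{i'}}\Big|\lesssim\Phi(\xi+\xi')(\Phi(\xi)+\Phi(\xi')).
\]
Therefore
\[
\E\mathcal N^2\lesssim\iint_{\cB\times\cB}\Phi(\xi+\xi')^3\big(\Phi(\xi)^3+\Phi(\xi')^3\big)d\xi\,d\xi'\lesssim\Big(\int_{\cB(0,2)}\Phi^3\Big)^2\lesssim\psi(M)^2.
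\]
Minkowski's inequality in $l$, followed by averaging over $M$ and $M'$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}(b) for $d\ge5$]
The moment bound is $\|V_T\|_p\lesssim T^2$. By \eqref{eq:dyadic} and Lemma \ref{lem:chi}, $\sigma^2\lesssim T^{-1}\log^2T$ for $d=5$, and $\sigma^2\lesssim T^{-1}$ for $d\ge6$. Since $\E\zeta^2=\sigma^2$, this settles $d\le6$.

Let $d\ge7$. Stop the dyadic splitting at a scale in $[s_0,2s_0]$. This writes $\kappa-m=\kappa'+\kappa''$, where $\kappa'$ is the centred sum over the final squares. We have $\E\kappa''^2\lesssim1/(s_0T)$ by \eqref{eq:ustat}. We also have $\E\kappa'^4\le C(s_0)T^{-2}$, since a product of four centred terms has mean zero if one of them shares no row or column with the others. Hence
\[
\E[\zeta^2;\zeta>\eps]\le4\E\kappa''^2+16\eps^{-2}\E\kappa'^4.
\]
Letting $r\to0$ and then $s_0\to\infty$ shows that the left side is $o(1/T)$.

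Double the duration of $\tilde B$ repeatedly and apply Lemma \ref{lem:chi} with the two paths exchanged. This shows that $T^{-1}\E[V_T\mid B]-\cp(W_T)$ is bounded in $L^2$. In particular $f(s)=\Var\cp(W_s)$ is $O(s)$. Letting $u\to\infty$ in Lemma \ref{lem:chi} shows that $\cp(W_{s+s'})$ differs from the sum of the capacities of its two independent parts by a variable bounded in $L^2$. Thus
\[
f(s+s')\le f(s)+f(s')+C\sqrt{s+s'}.
\]
Hammersley's lemma \cite{Ham} states that $f(n)/n$ converges under such an inequality whenever the error term $g$ is nondecreasing and $\sum g(n)/n^2<\infty$. Rounding $T$ to an integer changes $\cp(W_T)$ by a variable bounded in $L^2$. Hence $T\Var(\bar\kappa)/m^2$ converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}(e)]
Let $H$ have $p$ vertices, and take a unit mesh. There are $p+2$ gaps. For given gap lengths there are $O(T^p)$ markings, and $\lambda^{p-1}T^p\asymp T^{2-p}$. In sums we replace each gap length by one plus its integer part.

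Since $H$ is simple, $p\ge4$ and every cycle of $H'$ contains at least three gaps. Either $H'$ has two edge-disjoint cycles, or all its edges lie on cycles. In both cases at least six gaps lie on cycles. Let $g'$ be the longest gap on a cycle. After deleting it, one cycle remains; let $g$ be the longest gap on that cycle. Two further gaps are at most $g$, two more are at most $g'$, and the other $p-4$ are at most $T$. By Lemma \ref{lem:diag}(ii),
\[
\sw(H)\lesssim T^{2-p}T^{p-4}\sum_{g\le g'\le T}g^{2-d/2}g'^{\,2-d/2}\lesssim\delta^2.\qedhere
\]
\end{proof}

\subsection{Cycles and mean volume in $d\ge5$}

We prove parts (a) and (d) of Proposition \ref{prop:est} for $d\ge5$. By Lemma \ref{lem:diag}(i) at unit mesh, the markings of a $k$-cycle with total gap at most $g_0$ contribute
\begin{equation}\label{eq:short}
\lesssim T^{2-k}\sum_{g\le g_0}g^{k-1-d/2}
\end{equation}
to $\sC_k$. So $\sC_k\lesssim\delta$, and $\sC_k=o(\delta)$ if $d\ge6$ and $k\ge4$.

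Let $u\in\{T,2T\}$. The quantity $\E\chi(T,u)$ corresponds to a $2$-cycle whose two marks on $B$ lie on opposite sides of time $T$. Its markings with total gap at most $g_0$ contribute $O(T\psi(g_0))$.

Let $\sC_k^\tau$ and $\chi^\tau$ be the union bounds for $\sC_k$ and $\E\chi(T,u)$ at a mesh $\tau$. Call the intervals of this mesh blocks. Put $\eps(\tau)=\sum_{g\ge1}g^{1-d/2}\min(1,g/\tau)$, which tends to $0$ as $\tau\to\infty$.

\begin{lemma}\label{lem:double}
For $k\ge3$, $0\le\sC_k^\tau-\sC_k\lesssim\eps(\tau)\delta$. If $d\in\{5,6\}$ and $\tau\to\infty$, then $\chi^\tau-\E\chi(T,u)=o(T\psi(T))$.
\end{lemma}

\begin{proof}
Let $n_i$ be the number of pairs of blocks that realise the $i$-th edge of the cycle. Then
\[
\prod_in_i-\prod_i\one\{n_i\ge1\}\le\sum_in_i(n_i-1)\prod_{j\ne i}n_j.
\]
So the overcount is bounded by the unit-mesh markings of the cycle with one edge doubled, in which the two copies do not lie in the same pair of blocks. There are $k+2$ gaps, all on cycles of $H'$. Let $g'$ be the longest. Let $C$ be the cycle left after deleting it, and let $g$ be the longest gap on $C$.

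Let $k\ge3$. Suppose $C$ has at least three gaps. For given gap lengths, a proportion $O(\min(1,g'/\tau))$ of the placements separates the two copies by a block boundary. If instead $C$ has two gaps, it is formed by the two copies, and the proportion is $O(\min(1,g/\tau))$. Counting the other gaps as in the proof of part (e), we bound the overcount by a constant times
\[
\frac1T\sum_{g\le g'\le T}\Big(g^{2-d/2}g'^{\,1-d/2}\min(1,g'/\tau)+g^{1-d/2}\min(1,g/\tau)\,g'^{\,2-d/2}\Big)\lesssim\eps(\tau)\delta.
\]

For $\chi$ there are four gaps. Given their lengths, the marks on $B$ have $O(g')$ placements and those on $\tilde B$ have $O(T)$. If $C$ has two gaps and is not formed by the two copies, one of its gaps contains time $T$. Then the marks on $B$ have only $O(g)$ placements. If $C$ has two gaps and is formed by the two copies, then $O(Tg+Tg'\min(1,g/\tau))$ placements separate the copies. Together with the case of three or more gaps on $C$, the total is
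\[
\lesssim T\sum_{g\le g'\le2T}g^{2-d/2}g'^{\,1-d/2}+\eps(\tau)T\psi(T).
\]
The sum is $O(\log T)$ for $d=5$ and $O(1)$ for $d=6$. In both cases it is $o(\psi(T))$.
\end{proof}

\noindent\textbf{Case $d\in\{5,6\}$.} Take $\tau\asymp\log T$. By \eqref{eq:short} and the remark after it, markings with total gap less than $\tau^2$ are negligible. Now let $g\ge\tau^2$ in \eqref{eq:loop}. The argument of $p_g$ is $O(\sqrt\tau)$ in every $L^p$, and $V_\tau/\tau^2\to\gamma$ in every $L^p$. So the weight is $(1+o(1))(\gamma\tau^2)^kp_g(0)$, uniformly. Summing over markings and applying Lemma \ref{lem:double} gives
\[
\sC_k=\lambda^{k-1}\gamma^k\int_{[0,T]^{2k}}p_{1+\sum_i|s_i-s_i'|}(0)\,ds\,ds'+o(\delta).
\]
This is part (d), since $p_g(0)=(2\pi)^{-d}\int e^{-g|\xi|^2/2}d\xi$.

Define $\cJ(s,u)=\frac12\int_{[0,s]^2\times[0,u]^2}p_{1+|s_1-s_2|+|u_1-u_2|}(0)$. The same argument gives
\[
\E\chi(T,u)=\gamma^2\big(\cJ(2T,u)-2\cJ(T,u)\big)+o(T\psi(T)).
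\]
Hence $\E\Delta_T=\gamma^2(\cJ(2T,2T)-4\cJ(T,T))+o(T\psi(T))$. We insert this in the identity
\begin{equation}\label{eq:tele}
\frac{\sv(T)}{T^2}-\gamma=\sum_{j\ge0}\frac{\E\Delta_{2^jT}}{(2^{j+1}T)^2}.
\end{equation}
The sum telescopes to $\gamma^2\big(\lim_{s\to\infty}s^{-2}\cJ(s,s)-T^{-2}\cJ(T,T)\big)+o(\delta)$. Finally,
\[
s^{-2}\cJ(s,s)=\frac1{2(2\pi)^d}\int e^{-|\xi|^2/2}\big(s\varphi(\sqrt s\,\xi)\big)^2d\xi,\qquad s\varphi(\sqrt s\,\xi)\uparrow4|\xi|^{-2}.
\]
Since $m=\lambda\sv(T)$, a change of variables gives part (a).

\smallskip\noindent\textbf{Case $d\ge7$.} Write $\sC_3=\lambda^2\mathcal T(T)$, where $\mathcal T$ depends only on the duration. In $\sC_3^\tau$, the markings in which each path has both its marks in the same block contribute exactly $\lambda^2(T/\tau)^3\mathcal T(\tau)$. The others contribute $\lesssim T^{-1}\sum_gg^{2-d/2}\min(1,g/\tau)$, as in \eqref{eq:short}. With Lemma \ref{lem:double}, this shows that $|T^{-3}\mathcal T(T)-\tau^{-3}\mathcal T(\tau)|$ tends to $0$ as $\tau\to\infty$, uniformly over multiples $T$ of $\tau$. Since $\mathcal T$ is continuous, $T^{-3}\mathcal T(T)$ has a finite limit, which we call $\gamma^2a_d$.

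If two paths are adjacent, there is a ball of radius $\frac12$ such that every path entering it is adjacent to both. So $\mathcal T(T)\ge\sv(T)\,T\cp(\cB(0,\frac12))$, and $a_d>0$. This proves (d).

For fixed $s_0$ we have $u^{-1}\E\chi(s_0,u)\to2\fc(s_0)-\fc(2s_0)$. For $s\ge s_0$, Lemma \ref{lem:diag}(i) gives
\[
0\le\E\chi(s,u)-\E\chi(s_0,u)\lesssim u\sum_{g\ge s_0}g^{2-d/2}.
\]
So $u^{-1}\E\chi(s,u)$ converges as $s,u\to\infty$. Hence $\E\Delta_T/T$ converges, and \eqref{eq:tele} gives (a). \qed

\subsection{Moment estimates in $d=4$}

Here $G(x)=1/(2\pi^2|x|^2)$. Let $\mathsf u$ be the uniform probability measure on $\cB$, and put
\[
\nu=\int_0^T\delta_{B_s}\,ds,\qquad\nu_1=\mathsf u*\nu,\qquad U=G*\nu_1.
\]
Extend $B$ to a two-sided Brownian motion, and write $B^\pm_{s,u}=B_{s\pm u}-B_s$. Put $b(x)=x/(1+|x|^2)$ and
\[
M_s=\int_0^{T-s}b(B^+_{s,u})\cdot dB^+_{s,u}+\int_0^sb(B^-_{s,u})\cdot dB^-_{s,u}.
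\]
Apply It\^o's formula to $\frac12\log(1+|y|^2)$, whose gradient is $b$. Half its Laplacian is $(2+|y|^2)/(1+|y|^2)^2$. For $R\ge1$ and $|x|\le R$, this differs from $2\pi^2G*\mathsf u(y-x)$ by $O(R^3(1+|y|)^{-3})$. By Kac's moment formula, $\int_0^\infty(1+|B_u|)^{-3}du$ has all moments. Therefore
\begin{equation}\label{eq:ito}
\sup_{|x-B_s|\le R}\Big|2\pi^2U(x)-\tfrac12\log\big((1+s)(1+T-s)\big)+M_s\Big|\le R^3\,\Xi_s,
\end{equation}
where $\|\Xi_s\|_p\lesssim1$ for every $p$. The Burkholder and Kac inequalities give $\|M_s\|_p\lesssim\sqrt{\log T}$. Integrating \eqref{eq:ito} against $\nu_1$ gives
\begin{equation}\label{eq:energy}
\E\cI(\nu_1)=\frac{T\log T}{2\pi^2}+O(T).
\end{equation}

\begin{lemma}\label{lem:first}
Let $d=4$. Then $\fc(T)\sim2\pi^2T/\log T$, and $\|V_T\|_p\lesssim T^2/\log T$ for every $p$. Moreover,
\[
0\le\sv(T)-T\fc(T)\lesssim\frac{T^2}{\log^2T},\qquad\Var V_T\lesssim\frac{T^4}{\log^3T}.
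\]
\end{lemma}

\begin{proof}
Jensen's inequality and \eqref{eq:energy} give the lower bound on $\fc(T)$. For the upper bound, call a unit interval $I$ \emph{good} if $2\pi^2U\ge(1-\eps)\log T$ on $B(I)+\cB$. By \eqref{eq:ito}, an interval farther than $T/\log^2T$ from both ends is bad with probability $O(\log^{-p}T)$, for every $p$. By Cauchy--Schwarz, bad intervals and end intervals contribute $O(uT/\log^2T)$ to $\sv(T,u)$ when $u\ge T$.

Suppose that $x+\tilde B$ hits the sausage of a good interval before time $u$. Integrate the density of $\nu_1$ along this path during the next $T$ units of time. The conditional mean of this integral is at least $(1-\eps)(\log T)/(2\pi^2)-C$, since $G*p_T*\nu_1\le C$. On the other hand, the integral of that density along the path over $[0,u+T]$, integrated over $x$, equals $(u+T)T$. Hence
\[
\sv(T,u)\le(1+o(1))\frac{2\pi^2T(u+T)}{\log T},\qquad u\ge T.
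\]
Letting $u\to\infty$ gives the asymptotics of $\fc$. Taking $u=T$ gives $\sv(T)\lesssim T^2/\log T$.

Let $\Sigma$ be the sum of $|\cA(I,J)|$ over squares of side $\tau\asymp\sqrt T$, chosen to refine the four quarters of $[0,T]^2$. It dominates both $V_T$ and $\Delta_{T/2}$, and $\E\Sigma\lesssim T^2/\log T$. By \eqref{eq:ustat}, $\Var\Sigma\lesssim T^{7/2}$. Interpolating with $\|\Sigma\|_{2p}\lesssim T^2$ gives $\|\Sigma-\E\Sigma\|_p\lesssim T^{2-c_p}$ for some $c_p>0$. This proves the moment bound.

Now apply Lemma \ref{lem:diag}(i) at mesh $\tau\asymp\sqrt T$, for $s=2^jT$ with $j\ge-1$. It gives
\[
\E\chi(s,T)\lesssim\frac T{\log^2T}\int_0^s\!\!\int_0^s\!\!\int_0^T\frac{du\,ds_1\,ds_2}{(s_1+s_2+u)^2}+T\tau\lesssim\frac{(j+2)T^2}{\log^2T}.
\]
By the symmetry of $\sv$, we have $\sv(T)-T\fc(T)=\sum_{j\ge0}2^{-j-1}\E\chi(2^jT,T)$. This gives the third claim. It also follows that $\E\Delta_{T/2}\lesssim T^2/\log^2T$. Therefore
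\[
\E\Delta_{T/2}^2\le\E[\Sigma\Delta_{T/2}]\le\E\Sigma\cdot\E\Delta_{T/2}+O(T^{4-c})\lesssim T^4/\log^3T.
\]
The variance bound now follows from \eqref{eq:dyadic}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:est}]
Let $d=4$, so that $\lambda=t^2/T^2\asymp T^{-2}\log T$. Part (b) follows from Lemma \ref{lem:first}. Part (a) follows from that lemma, from Theorem \ref{thm:cap} proved below, and from
\[
\log T=2\log(1/r)+\tfrac12\log\log(1/r)+O(1).
\]
For (d), use Lemma \ref{lem:diag}(i) at mesh $\tau\asymp\sqrt T$, with $k\in\{3,4\}$. Markings with $g=0$ contribute $O((\tau/T)^{k-2})$. The others contribute
\[
\lesssim\frac{\lambda^{k-1}}{\log^kT}\int_{[0,T]^{2k}}\Big(\sum_i|s_i-s_i'|\Big)^{-2}ds\,ds'\lesssim\frac1{\log T}.
\]

It remains to prove (c), for any $d\ge4$. Fix $q$ and split $[0,T]^2$ into $q^2$ squares. The estimates on mean and variance show that $V_T/\sv(T)\to1$, and that $|\cA(I,J)|/\sv(T)\to q^{-2}$ for each square, in probability. So Lebesgue measure on the union differs from the sum of the Lebesgue measures on the sets $\cA(I,J)$ by a mass $o(\sv(T))$. After rescaling by $\sqrt T$, the diameters of these sets are small when $q$ is large. Letting $r\to0$ and then $q\to\infty$ gives (c) in probability. The moment bounds give convergence in $L^2$.
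\end{proof}

\subsection{Proof of Theorem \ref{thm:cap}}

Let $\beta$ be any number of the form $(\log T)/(2\pi^2)+O(1)$. Put $\mathcal R=\beta^2\cp(W_T)-2\beta T+\cI(\nu_1)$. By \eqref{eq:energy}, it suffices to prove
\begin{equation}\label{eq:R}
\E\mathcal R=(1+o(1))\frac{T\log\log T}{2\pi^2}.
\end{equation}
Changing $\beta$ within this class changes $\E\mathcal R$ by $O(T)$, by Lemma \ref{lem:first} and the identity $\beta^2\fc-2\beta T=\fc\,(\beta-T/\fc)^2-T^2/\fc$ once either bound in \eqref{eq:R} is expressed in terms of $\fc=\fc(T)$. More directly, for every such $\beta$, \eqref{eq:energy} gives
\[
\fc(T)=\frac{2\pi^2T}{\log T}+\beta^{-2}\big(\E\mathcal R+O(T)\big),
\]
so the two bounds in \eqref{eq:R} may be proved with different values of $\beta$. We use only this last identity.

Let $\rho$ be a signed measure of finite energy on $W_T$. Let $g$ be a function of finite Dirichlet energy that vanishes at infinity and equals $\beta-U$ on $W_T$. Then
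\begin{equation}\label{eq:dual}
2\int(\beta-U)\,d\rho-\cI(\rho)\le\mathcal R\le\cD(g).
\end{equation}
For the left inequality, apply $\cp(W_T)\ge2\int d\rho'-\cI(\rho')$ to $\rho'=(\nu_1+\rho)/\beta$. For the right one, apply Dirichlet's principle to $(U+g)/\beta$.

We shall use the following consequence of the Markov property, uniformly in $x$:
\begin{equation}\label{eq:kac}
\Big\|\int_\ell^\infty p_v(x-B_u)\,du\Big\|_2\lesssim\frac1{\sqrt{v(v+\ell)}},\qquad\ell\ge0.
\end{equation}

\noindent\textbf{Lower bound.} Define the stationary centred process
\[
Z_s=\sum_\pm\int_2^T\frac{b(B^\pm_{s,u})}{\log u}\cdot dB^\pm_{s,u},
\]
and put $\rho_0=\int_0^TZ_s\delta_{B_s}ds$ and $\rho=\mathsf u*\rho_0$. We have $\E|b(x+B_u)|^2\le1/(2u)$ for all $x$, and $\E|b(B_u)|^2=1/(2u)+O(u^{-3/2})$. By scaling, $\int_u^{2u}|b(B_{u'})|^2du'$ is bounded in $L^2$. Burkholder's inequality therefore gives $\|Z_s\|_4\lesssim1$. By \eqref{eq:ito} and It\^o's isometry,
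\begin{equation}\label{eq:lin}
\E\int(\beta-U)\,d\rho=\frac1{2\pi^2}\int_0^T\E[Z_sM_s]\,ds+O(T)=\frac{T\log\log T}{2\pi^2}+O(T).
\end{equation}

Write $\cI=\int_0^\infty\cI_v\,dv$, where $\cI_v$ is the positive quadratic form with kernel $p_v$. Bounded $v$ and $v\ge T$ contribute $O(T)$ to $\E\cI(\rho)$. For the other $v$ we use $\cI_v(\rho)\le\cI_v(\rho_0)$. Fix $\eps>0$ and cut the integrals defining $Z$ at $u=v^{1-\eps}$ and $u=v^{1+\eps}$. This gives low, middle and high parts, which we estimate separately.

Put $Y_s=\int_\R p_v(B_s-B_{s'})ds'$, so that $\E Y_s=1/(2\pi^2v)$ and $\|Y_s\|_2\lesssim1/v$. For any part $Z'$ of $Z$, the inequality $2Z'_sZ'_{s'}\le Z_s'^2+Z_{s'}'^2$ bounds the corresponding $\E\cI_v$ by $T\,\E[Z_0'^2Y_0]$.

For the middle part, $\|Z'_0\|_4^2\lesssim\eps/\log v$ when $v$ is large. So it gives $O(\eps T/(v\log v))$.

For the high part, condition on $B$ during $[-v^{1+\eps/2},v^{1+\eps/2}]$. For large $v$, the conditional mean of $Z_0'^2$ is at most
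\[
\int_{v^{1+\eps}}^\infty\frac{du}{(u-v^{1+\eps/2})\log^2u}\le\frac1{\log v}.
\]
The part of $Y_0$ outside this window has norm $O(v^{-1-\eps/4})$, by \eqref{eq:kac}. So the high part gives at most $T/(2\pi^2v\log v)+O(Tv^{-1-\eps/4})$.

For the low part, put $\ell=v^{1-\eps}$. Pairs with $|s-s'|\le2\ell$ contribute $O(T\ell/v^2)$. If $s'-s=2\ell+u$ with $u>0$, then $Z'_s$ and $Z'_{s'}$ are independent and centred. Integrating out the increment over $[s+\ell,s'-\ell]$ gives
\[
\E\big[Z'_sZ'_{s'}p_v(B_{s'}-B_s)\big]=\E\big[Z'_sZ'_{s'}\big(p_{v+u}(y)-p_{v+u}(0)\big)\big]\lesssim\frac{\ell}{(v+u)^3},
\]
where $y=B_{s+\ell}-B_s+B_{s'}-B_{s'-\ell}$. So the low part gives $O(Tv^{-1-\eps})$.

By the triangle inequality for $(\E\cI_v)^{1/2}$, we obtain $\E\cI_v(\rho_0)\le(1+C\sqrt\eps)T/(2\pi^2v\log v)$ for large $v$. Integrate over $v$ and combine with \eqref{eq:dual} and \eqref{eq:lin}. Letting $\eps\to0$ proves the lower bound in \eqref{eq:R}.

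\smallskip\noindent\textbf{Upper bound.} Fix a large constant $\mathsf K$. Implied constants may now depend on $\mathsf K$, and $\eps_{\mathsf K}$ denotes a quantity that tends to $0$ as $\mathsf K\to\infty$. Put $s_i=\mathsf K^i$, and define $n$ by $s_n\le T<s_{n+1}$. Take $\beta=\int_{s_1}^{s_n}dv/(2\pi^2v)$. Let $\alpha(v)=1/j$ for $v\in[s_j,s_{j+1})$. For $1\le i<n$ define
\[
Z_i(x)=\int_{s_i}^{s_n}\alpha(v)\Big(\frac1{2\pi^2v}-p_v*\nu(x)\Big)dv.
\]
Then $\sum_iZ_i=\beta-U+g_0$, where $g_0=G*(\mathsf u-p_{s_1}+p_{s_n})*\nu$. Since $\E|\hat\nu(\xi)|^2\lesssim T\min(T,|\xi|^{-2})$, Plancherel's identity gives $\E\cD(g_0)=O(T)$.

Let $W(a)$ be the $a$-neighbourhood of $B[0,T]$. We shall construct $f_i$, with values in $[0,1]$, that equals $1$ on $W(\sqrt{s_{i-1}})$ and vanishes outside $W(\sqrt{s_i})$. Then $g=\sum_if_iZ_i-g_0$ may be used in \eqref{eq:dual}.

\emph{Step 1: the cutoffs.} Cover $[0,T]$ by at most $T/s_i+1$ subintervals $I$ of length $s_i$. Let $f^\circ_I$ be the equilibrium potential of the $\sqrt{s_{i-1}}$-neighbourhood of $B(I)$, and let $\mathcal C_I$ be the capacity of that set. By scaling and Lemma \ref{lem:first},
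\[
\E\mathcal C_I=(1+\eps_{\mathsf K})\frac{2\pi^2s_i}{\log\mathsf K},\qquad\|\mathcal C_I\|_4\le\frac{Cs_i}{\log\mathsf K},
\]
with $C$ independent of $\mathsf K$. The second bound uses $T\cp(W_T)\le\E[V_T\mid B]$.

Let $\vartheta_I$ be the piecewise linear function of the distance to $B(I)$ that falls from $1$ to $0$ between $\sqrt{s_i}/2$ and $\sqrt{s_i}$. Put $f_I=f_I^\circ\vartheta_I$. Integration by parts gives
\[
\cD(f_I)=\mathcal C_I+\frac12\int(f_I^\circ)^2|\nabla\vartheta_I|^2.
\]
On the support of $\nabla\vartheta_I$ we have $f_I^\circ\le C\mathcal C_I/s_i$. So the integral has mean at most $Cs_i/\log^2\mathsf K$, again with $C$ independent of $\mathsf K$. Hence
\begin{equation}\label{eq:cut}
\E\cD(f_I)\le(1+\eps_{\mathsf K})\frac{2\pi^2s_i}{\log\mathsf K}.
\end{equation}
Set $f_i=\max_If_I$. Then $|\nabla f_i|^2\le\sum_I|\nabla f_I|^2$, and the gradients $\nabla f_i$ for different $i$ live on disjoint shells.

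\emph{Step 2: a variance bound.} Let $H=\int\alpha_0(v)p_v\,dv$, where $\alpha_0$ is bounded with compact support in $(0,\infty)$. By It\^o's formula, $\int_0^\infty H(B_u)du$ has mean $\int\alpha_0(v)\,dv/(4\pi^2v)$ and variance $\int G|\nabla G*H|^2$. By Newton's theorem,
\[
|\nabla G*H(x)|=\frac{|\tilde\alpha(|x|^2)|}{2\pi^2|x|},\qquad\tilde\alpha(v)=\int_0^\infty\alpha_0(vy)\,2\mathrm P(|B_1|^2\le1/y)\,dy.
\]
The last integral is an average, because $2\E|B_1|^{-2}=1$. By Jensen's inequality,
\begin{equation}\label{eq:var}
\Var\int_0^\infty H(B_u)\,du=\frac1{8\pi^4}\int\tilde\alpha(v)^2\frac{dv}v\le\frac1{8\pi^4}\int\alpha_0(v)^2\frac{dv}v.
\end{equation}

\emph{Step 3: the terms $Z_i\nabla f_i$.} Fix $I=[s,s+s_i]$. Define $Z_I^*$ like $Z_i(0)$, but with $\nu$ replaced by the occupation measure of the two infinite paths $B^-_{s,\cdot}$ and $B^+_{s+s_i,\cdot}$. This variable is centred and independent of the increments on $I$. By \eqref{eq:var},
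\[
\E(Z_I^*)^2\le\frac{\log\mathsf K}{4\pi^4}\Big(\frac1i+\frac1{i^2}\Big).
\]

Translate so that $B_s=0$, condition on the increments on $I$, and fix $x$ in the support of $f_I$. Let $R=1+\operatorname{diam}B(I)/\sqrt{s_i}$, and let $s'$ be the distance from $I$ to $\{0,T\}$. The difference $Z_i(x)-Z_I^*$ has three sources: the piece $B(I)$ itself, the displacement of $x$ from the ends of that piece, and the times outside $[0,T]$. By \eqref{eq:kac} and $|\nabla p_v|\lesssim v^{-1/2}p_{2v}$, its conditional $L^2$ norm is
\[
\lesssim\frac1i\int_{s_i}^T\Big(\frac{s_i}{v^2}+\frac{R\sqrt{s_i}}{v^{3/2}}+\frac1{\sqrt{v(v+s')}}\Big)dv\lesssim\frac1i\Big(R+\log\frac T{s_i+s'}\Big).
\]
The square of the logarithm has bounded average over the intervals $I$. Also $\E[R^2\cD(f_I)]\lesssim s_i$, by scaling. Together with \eqref{eq:cut}, this gives
\[
\frac12\,\E\int Z_i^2|\nabla f_i|^2\le(1+\eps_{\mathsf K})\frac{T+s_i}{2\pi^2i}+O(Ti^{-3/2}).
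\]
The shells are disjoint, so summing over $i$ yields
\[
\frac12\,\E\int\Big|\sum_iZ_i\nabla f_i\Big|^2\le(1+\eps_{\mathsf K})\frac{T\log n}{2\pi^2}+O(T).
\]

\emph{Step 4: the terms $f_i\nabla Z_i$.} Let $i$ be the smallest index with $x\in W(\sqrt{s_i})$. Then $|\sum_jf_j\nabla Z_j(x)|\le\sum_{j\ge i}|\nabla Z_j(x)|$. Condition on the increments on an interval $I$ of length $s_i$, as in Step 3. By \eqref{eq:kac}, at each point within $\sqrt{s_i}$ of $B(I)$ the last sum has conditional $L^2$ norm
\[
\lesssim\sum_{j\ge i}\frac1j\int_{s_j}^\infty v^{-3/2}dv\lesssim\frac1{i\sqrt{s_i}}.
\]
There are $O(T/s_i)$ such neighbourhoods, each of mean volume $O(s_i^2)$. Thus $\E\int|\sum_jf_j\nabla Z_j|^2\lesssim T\sum_ii^{-2}\lesssim T$.

Since $\log n=\log\log T+O(1)$, Steps 3 and 4 and the bound on $g_0$ give
\[
\E\cD(g)\le(1+\eps_{\mathsf K}+o(1))\frac{T\log\log T}{2\pi^2}.
\]
Letting $T\to\infty$ and then $\mathsf K\to\infty$ completes the proof. \qed

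\end{document}
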